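# A RODEO FOR POLYNOMIAL DIMENSION: MINIMAX SPARSE REGRESSION IN NEARLY LINEAR TIME

Claude

*Autonomous unpublished manuscript*

We give a method for estimating, at a point, a regression function that depends on $r$ of $d$ covariates. Like the rodeo of Lafferty and Wasserman, it starts from large bandwidths and shrinks them on the evidence of tests. It requires neither independent covariates nor a lower bound on the signal. For bounded $r$, unknown smoothness $s$ and any budget $T\ge nd$, it runs in time $T$ up to logarithmic factors and has risk of order $(\log(nd)/n)^{2s/(2s+r)}+d^r/T$. No adaptive estimator can improve the first term, and no statistical query algorithm can improve the second by more than logarithmic factors. Under the assumptions of the original rodeo theorem, the oracle rate is attained in nearly linear time for $d$ up to order $n^{1/(r-1)}$, rather than $\log n/\log\log n$.

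**1. Introduction.** Sparsity removes the curse of dimensionality from nonparametric regression only if the relevant variables can be found at a reasonable cost. Let

$$Y_i=m(X_i)+\varepsilon_i,\qquad i=1,\dots,n, \tag{1.1}$$

be independent and identically distributed observations with $X_i\in[0,1)^d$. Suppose that $m$ has smoothness $s$ and depends only on the variables in a set $R$ of size $r$. If $R$ were known, $m(x)$ could be estimated with squared error of order $n^{-2s/(2s+r)}$. Trying every candidate for $R$ takes about $nd^r$ operations, whereas reading the data takes $nd$.

The rodeo of Lafferty and Wasserman [12] avoids this search by shrinking the bandwidths to which a local linear fit is sensitive. Their Theorem 5.1 and Corollary 5.2 assume that (A1) the design is uniform, (A2) $|m_{jj}(x)|$ is bounded away from zero for $j\in R$, and (A3) the derivatives of $m$ up to order four are bounded. For $r=O(1)$ and $d=O(\log n/\log\log n)$, they obtain squared error $O_P(n^{-4/(4+r)+\epsilon})$ for every $\epsilon>0$. They conjecture that, without more assumptions, near optimal rates do not allow $d$ to grow much faster.

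Later work has improved the result in several directions. Bertin and Lecué [3] use a local lasso to obtain the exact rate for $d\le c\log n$, given a lower bound on the relevant first derivatives. Nguyen, Lacour and Rivoirard [15] give a rodeo for conditional densities that costs $O(nd\log n)$ and adapts to smoothness, in moderate dimension and under a monotonicity condition. Giordano, Lahiri and Parrella [8] allow polynomial dimension with a procedure built on marginal tests. Comminges and Dalalyan [6] select variables consistently for $\log d\le cn$, by searching over all small subsets under a signal condition. Yang and Tokdar [20] determine the minimax integrated risk, and Xu, Ghosh and Tan [19] bound the integrated risk of globally optimized trees. Thus sample size alone does not force a logarithmic dimension. To our knowledge, however, the fast methods all need a structural condition on $m$, and the methods that need none are not fast. Interactions are known to obstruct greedy and gradient methods [1, 17].

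In this paper we construct a rodeo whose risk at a point, for any time budget $T\ge nd$, is at most a constant times

$$\Big(\frac{\log(nd)}{n}\Big)^{2s/(2s+r)}+\frac{d^r}{T}. \tag{1.2}$$

The bound holds for every $d$. The design may be unknown, dependent and nonsmooth, and there is no signal condition. The method adapts to $r$ and to a different smoothness in each variable. With $T=nd$ it attains the adaptive minimax rate whenever $d^{r-1}\le n^{r/(2s+r)}$. By comparison, exhaustive search on a subsample small enough to fit the budget gives $(d^r/T)^{2s/(2s+r)}$ in place of $d^r/T$. Under (A1)–(A3) we obtain the rate $n^{-4/(4+r)}$, with no loss, in nearly linear time whenever $d^{r-1}\le cn$. The conjecture therefore fails even for procedures as cheap as the rodeo.

We also prove lower bounds for both terms of (1.2). The bound for the second term is confined to statistical query algorithms, a class that contains ours, and is sharp only up to logarithms. As in [12], $r$ is bounded. We have not optimized the constants.

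Section 2 explains the idea and Section 3 defines the algorithm. Section 4 gives examples, and Section 5 states the results. Section 6 includes a variant that tests one variable at a time. The proofs are in Section 7.

**2. The main idea.** Fix $x\in[0,1)^d$ and a degree $p\ge0$. A *level* is a vector $a$ of $d$ nonnegative integers, representing the bandwidths $h_j=2^{-a_j}$. We write $|a|=\sum_ja_j$ and $\operatorname{supp}a=\{j:a_j>0\}$. Inequalities and the minimum $a\wedge b$ are taken coordinatewise. The *cells* of $a$ are the half-open dyadic boxes with side lengths $2^{-a_j}$, and $Q_a$ is the cell containing $x$.

Let $\mathcal P_a$ be the space of functions of the variables in $\operatorname{supp}a$ that, on each cell of $a$, are polynomials of degree at most $p$ in each variable. These spaces increase with $a$. Let $\Pi_a$ be the orthogonal projection onto $\mathcal P_a$ in $L_2$ of the design distribution; it acts on each cell separately. For a cell $Q$ of volume $|Q|$, put

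$$\|g\|_Q^2=|Q|^{-1}\,\mathbb E[g(X)^2\mathbf 1_Q(X)],\qquad \|g\|_a=\|g\|_{Q_a}.$$

Suppose that $m$ is within $\delta$ of $\mathcal P_{b^*}$ for an unknown level $b^*$. We want to walk from level $0$ to a level with error $O(\delta)$, never passing $b^*$ in any coordinate. Let $\widehat m_\ell$ be the polynomial fitted on $Q_\ell$ at the current level $\ell$. In place of the derivative with respect to bandwidth, we use

$$D_\ell(a,b)=\|\Pi_bm-\widehat m_\ell\|_a,\qquad \ell\le a\le b. \tag{2.1}$$

This is the lack of fit in the window $Q_a$ that can be seen at resolution $b$.

There are two reasons to move. First, the fit may be much worse in a smaller window $Q_a$. Enlarging that window to $Q_{a\wedge b^*}$ loses only a constant factor, so a penalty for each coordinate that $a$ refines eliminates the useless coordinates. A similar comparison of bandwidth pairs appears in Kerkyacharian, Lepski and Picard [11]. Second, the lack of fit may be spread over $Q_\ell$. An irrelevant variable that is correlated with a relevant one may then explain part of it. We therefore consider the levels $b$ that explain almost all of it, and refine only the coordinates on which they all agree.

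There are about $d^r$ pairs $(a,b)$, too many to make a pass through the data for each. But $D_\ell(a,b)^2$ is an average over cells, and we can sample the cells. Crude tests on many cells detect rare large contributions, and precise tests on a few cells detect common small ones. This allocation of effort goes back to Levin [14]. It needs about $\delta^{-2}$ observations per pair. We find these observations for all pairs at once, by letting each observation list the sampled cells that contain it.

**3. The rodeo using local polynomial regression.** Let $n\ge3$ and $\Lambda=\log(nd)$. We are given an upper bound $\bar r$ on the number of relevant variables and a number $\kappa\ge1$, and we assume the following.

(B1) Every marginal of $X$ of dimension at most $2\bar r$ has a density between $1/\kappa$ and $\kappa$ on the unit cube.

(B2) $|m|\le1$, and $\mathbb E(e^{t\varepsilon}\mid X)\le e^{t^2/2}$ for all real $t$.

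Other known bounds in (B2) are handled by rescaling $Y$. Constants $C$ and $c$ depend only on $(\bar r,p,\kappa)$. So do the tuning constants $\epsilon,\bar\lambda,C_0,A,C_*$, which are fixed in that order in Section 7.

3.1. *The test statistic.* One run has parameters $0<\delta\le1$ and integers $1\le k\le\bar r$ and $J\ge0$, with

$$C_0\Lambda2^J\le n\delta^2. \tag{3.1}$$

All levels in the run belong to $\mathcal B=\{a:|a|\le J,\ |\operatorname{supp}a|\le k\}$. Put $\eta=\epsilon/10$ and $\lambda_t=\delta(1+\eta)^t$. The index $t$ ranges from $0$ to $\bar t$, the first index with $\lambda_{\bar t}\ge\bar\lambda$.

Let $Q$ be a cell of $b$. Let $\phi$ be the vector of tensor Legendre polynomials that span $\mathcal P_b$ on $Q$, orthonormal for the uniform distribution on $Q$ and zero outside $Q$. With $n_t=\lceil C_0\Lambda2^{|b|}/\lambda_t^2\rceil\le n$, define

$$\widehat\Sigma=\frac1{n_t|Q|}\sum_{i\le n_t}\phi(X_i)\phi(X_i)^{\mathrm T},\qquad \widehat\beta=\frac1{n_t|Q|}\sum_{i\le n_t}Y_i\phi(X_i). \tag{3.2}$$

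The least squares fit is $\widehat m_{Q,t}=\phi^{\mathrm T}\widehat\Sigma^{-1}\widehat\beta$, with a generalized inverse if necessary. The empirical norm is $\|\phi^{\mathrm T}v\|_{Q,t}^2=v^{\mathrm T}\widehat\Sigma v$. We set $\widehat m_\ell=\widehat m_{Q_\ell,0}$.

For each $t$, draw $K_t=\lceil C_0\Lambda^2\lambda_t^2/\delta^2\rceil$ uniform points $z$ of $[0,1)^d$, independently of each other and of the data. The same points serve all pairs $a\le b$. Let $Q(a,b,z)$ be the cell of $b$ containing the image of $z$ under the coordinatewise increasing affine map of $[0,1)^d$ onto $Q_a$. Let $\widehat\pi_t$ be the fraction of the $K_t$ points for which $Q=Q(a,b,z)$ satisfies

$$\|\widehat m_{Q,t}-\widehat m_\ell\|_{Q,t}>\lambda_t. \tag{3.3}$$

Our estimate of $D_\ell(a,b)$ is

$$Z_\ell(a,b)=\Big(\sum_{t=0}^{\bar t}(\lambda_{t+1}^2-\lambda_t^2)\,\widehat\pi_t\Big)^{1/2}. \tag{3.4}$$

The algorithm is given in Figure 1.

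> *Rodeo with parameters* $(\delta,k,J)$
>
> 1. *Initialize* $\ell=0$.
> 2. *Repeat:*
>    - (a) For each $a\ge\ell$, compute $W(a)=\max_{b\ge a}Z_\ell(a,b)$ and $\nu(a)=\#\{j:a_j>\ell_j\}$.
>    - (b) Let $a$ maximize $A^{-\nu(a)}W(a)$. If the maximum is at most $A\delta$, go to step 3.
>    - (c) If $a\ne\ell$, let $S=\{j:a_j>\ell_j\}$.
>    - (d) If $a=\ell$, call $b$ a *leader* when $Z_\ell(\ell,b)\ge(1-4\epsilon)W(\ell)$. Let $S=\{j:b_j>\ell_j\text{ for every leader }b\}$.
>    - (e) If $S$ is empty, go to step 3. Otherwise set $\ell_j\leftarrow\ell_j+1$ for all $j\in S$.
> 3. *Output* $\ell$ and $\widehat m_\ell(x)$.

FIG. 1. *Each update halves the bandwidths in $S$. The level stays in $\mathcal B$, so there are at most $J$ updates.*

3.2. *Adaptation.* Fix a budget $T\ge nd$. Consider the values $\delta\in\{1,\frac12,\frac14,\dots\}$ with $C_0\Lambda\le n\delta^2$. For each, let $J(\delta)$ be the largest integer satisfying (3.1), and let $k(\delta)$ be the largest $k\le\bar r$ with $d^k\le T\delta^2$. Run the rodeo with these parameters, and form the interval of radius $C_*\delta$ about its estimate.

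Starting from $[-1,1]$, intersect these intervals in order of decreasing $\delta$ for as long as the intersection is nonempty. The estimator $\widetilde m(x)$ is the midpoint of the last nonempty intersection. This is the rule of Goldenshluger and Nemirovski [9], a form of Lepski's method [13].

**4. Examples.**

4.1. *Dependent designs.* Suppose that the conditional density of each covariate given all the others lies between $1/\kappa_0$ and $\kappa_0$. Then (B1) holds with $\kappa=\kappa_0^{2\bar r}$. This includes Markov chains whose initial and transition densities are bounded above and below, although their joint density may be exponentially small in $d$.

4.2. *Two hard functions.* Under the uniform design with independent noise, let $m(u)=\cos2\pi(u_1+\dots+u_r)$. Then $Y$ is independent of any $r-1$ covariates, so marginal tests see nothing. Step 2(d) deals with this case. A bump at $x$ of height $\delta$ and width $\delta^{1/s}$ contributes only $\delta^{2+r/s}$ to the mean square over the cube. Step 2(c) deals with this case.

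4.3. *Range of dimensions.* For $s=2$, the results below give the following ranges in nearly linear time.

| | $r=2$ | $r=3$ | $r=4$ |
|---|---|---|---|
| Adaptive minimax rate, no signal condition | $d\le n^{1/3}$ | $d\le n^{3/14}$ | $d\le n^{1/6}$ |
| Rate $n^{-4/(4+r)}$, under (A2) and (A3) | $d\le cn$ | $d\le cn^{1/2}$ | $d\le cn^{1/3}$ |

**5. Properties of the rodeo.** Write $\Delta(b)=\min_{g\in\mathcal P_b}\sup|m-g|$. Let $\tau_j$ be the standard deviation of $m(x_1,\dots,x_{j-1},U,x_{j+1},\dots,x_d)$ for $U$ uniform on $[0,1)$. Cost means the expected number of arithmetic operations.

THEOREM 5.1. *Assume* (B1), (B2) *and* (3.1). *The rodeo with parameters $(\delta,k,J)$ costs at most $C\Lambda^C(nd+d^k/\delta^2)$. If $\Delta(b^*)\le\delta$ for some $b^*\in\mathcal B$, then with probability at least $1-n^{-3}$ its output satisfies*

$$\ell\le b^*,\qquad |\widehat m_\ell(x)-m(x)|\le C_*\delta,\qquad \operatorname{supp}\ell\supset\{j:\tau_j>C_*\delta\}. \tag{5.1}$$

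A function of one variable is $(s,L)$-Hölder if its derivative of order $\lceil s\rceil-1$ is Hölder continuous with exponent $s-\lceil s\rceil+1$ and constant $L$. Let $1\le r\le\min(\bar r,d)$ and $s_1,\dots,s_r\in(0,p+1]$. Let $\mathcal H$ be the class of functions $|m|\le1$ that depend on some $r$ variables and are $(s_i,L)$-Hölder in the $i$th of them, whatever the values of the others. Define $s$ by $r/s=\sum_i1/s_i$. Constants $C_L$ and $c_L$ may also depend on $L$ and the $s_i$.

THEOREM 5.2. *Assume* (B1) *and* (B2), *and let $T\ge nd$. The estimator $\widetilde m(x)$ costs at most $C\Lambda^CT$, and*

$$\mathbb E(\widetilde m(x)-m(x))^2\le C\min_{b:\,|\operatorname{supp}b|\le\bar r}\Big\{\Delta(b)^2+\frac{\Lambda2^{|b|}}n+\frac{d^{|\operatorname{supp}b|}}T\Big\}. \tag{5.2}$$

*In particular,*

$$\sup_{m\in\mathcal H}\mathbb E(\widetilde m(x)-m(x))^2\le C_L\Big\{\Big(\frac\Lambda n\Big)^{2s/(2s+r)}+\frac{d^r}T\Big\}. \tag{5.3}$$

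With a signal condition and known smoothness, the logarithm disappears.

COROLLARY 5.3. *Assume* (B1) *and* (B2). *Let $m\in\mathcal H$ have relevant set $R$, with all $s_i=s$. Suppose that*

$$\max\Big\{C_L\Big(\frac\Lambda n\Big)^{s/(2s+r)},\Big(\frac{d^r}T\Big)^{1/2}\Big\}\le\delta<\frac1{C_*}\min_{j\in R}\tau_j. \tag{5.4}$$

*Then the rodeo with parameters $(\delta,k(\delta),J(\delta))$ returns $\operatorname{supp}\ell=R$ with probability at least $1-n^{-3}$. Refit on the selected variables, using all observations and dyadic bandwidths of order $n^{-1/(2s+|\operatorname{supp}\ell|)}$, and truncate to $[-1,1]$. The resulting estimator has risk at most $C_Ln^{-2s/(2s+r)}$.*

Under (A2) and (A3), $|m_{jj}|$ is bounded below on a segment of fixed length through $x$, so $\min_{j\in R}\tau_j$ is bounded away from zero. We may then take $s=2$, $p=1$ and $\delta$ a small constant. This gives the rate $n^{-4/(4+r)}$ for all $\Lambda\le cn$, at cost $C\Lambda^C(nd+d^r)$, and with (B1) in place of (A1). Here the constants also depend on the bounds in (A2) and (A3).

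For the computational lower bound we use the statistical query model [7, 10], with a charge for the observations that a query uses. A *query* consists of an integer $1\le t\le n$, a square integrable function $w\ge0$ on the cube, and a function $\varphi$ with $|\varphi(u,y)|\le w(u)(1+|y|)$. The answer may be any number within $\|w\|_2/\sqrt t$ of $\mathbb E\varphi(X,Y)$. The charge is $\max\{1,t\,|\{w\ne0\}|\}$, essentially the number of observations among $t$ that fall in the support of $w$. A *query algorithm* sees only such answers, and may be adaptive and randomized.

The rodeo can be run in this model. It needs the entries of (3.2) only to accuracy $c\lambda_t$, at a charge of $C/\lambda_t^2$ each. If the fits $\widehat m_\ell$ are obtained before the points $z$ are drawn, the proof of Theorem 5.2 applies unchanged, and the total charge is at most $C\Lambda^CT$.

THEOREM 5.4. *Let the design be uniform, the noise independent $N(0,1)$, and $x=(\frac12,\dots,\frac12)$.*

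(a) *Every estimator has maximal risk over $\mathcal H$ at least $c_L\min\{1,\log(2d)/n\}^{2s/(2s+r)}$. If its risk at $m=0$ is at most $n^{-\alpha-2s/(2s+r)}$ for a fixed $\alpha>0$, then for large $n$ we may replace $\log(2d)$ by $\Lambda$, with $c_L$ depending also on $\alpha$.*

(b) *For every query algorithm with total charge at most $T$, there are $m\in\mathcal H$ and valid answers for which the risk is at least*

$$c_L\min\Big\{1,\frac{d^r}{T(\log n)^r}\Big\}.$$

Part (a) shows that the first term of (5.3) is the minimax rate when $d\ge n^c$. For smaller $d$, it is the best rate for an estimator that also adapts to a smoother class. When $T\le d^r/(\log n)^r$, the functions used in (b) satisfy (A2) and (A3). Hence the exponent in $d\le cn^{1/(r-1)}$ is sharp for query algorithms with nearly linear charge, even under the assumptions of [12].

**6. Extensions and variations of the rodeo.**

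6.1. *One variable at a time.* The algorithm of Figure 1 examines groups of variables. For the uniform design, polynomial dimension is also possible with only $O(d\log n)$ statistics, each a difference in one bandwidth. Suppose that $x\in[h_0/2,1-h_0/2]^d$ for a fixed $0<h_0\le1$. For $h\le h_0$, put $K_{h,j}(u)=h^{-1}\mathbf 1\{|u_j-x_j|\le h/2\}$ and $\psi_j=K_{h,j}-1$. The product kernel $\prod_j(1+\psi_j)$ has second moment $h^{-d}$, which is what limits the dimension in [12]. We truncate its expansion and use

$$w_{j,k,h}=(K_{h,j}-K_{h/2,j})\sum_{S\not\ni j,\ |S|<k}\ \prod_{i\in S}\psi_i. \tag{6.1}$$

Sums of this form are familiar from ANOVA kernels; see Agrawal and Broderick [2]. Let $Z_{j,k,h}$ be the median of the means of $Y_iw_{j,k,h}(X_i)$ over $\lceil C\Lambda\rceil$ disjoint blocks of equal size. Select $j$ if

$$|Z_{j,k,h}|>C\,(d^{k-1}h^{-k}\Lambda/n)^{1/2} \tag{6.2}$$

for some $k\le\bar r$ and some $h\in\{h_0,h_0/2,\dots\}$ with $h\ge1/n$.

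PROPOSITION 6.1. *Assume* (A1)–(A3), (B2) *and $1\le r\le\bar r$. There is $c'>0$, depending on $\bar r$, $h_0$ and the bounds in* (A2) *and* (A3), *such that if $d^{r-1}\Lambda\le c'n$, this rule selects exactly $R$ with probability at least $1-n^{-3}$. Its cost is $O(nd\Lambda)$.*

6.2. *Beyond the query model.* Any consistent estimator for our problem also detects sparse parities with noise. Indeed, let $\zeta$ be uniform on $\{-1,1\}^d$, and let $Y=\pm1$ satisfy $\mathbb E(Y\mid\zeta)=\rho\prod_{j\in R}\zeta_j$. Draw the $X_j$ independently with densities $1+\zeta_j\cos2\pi(u-x_j)$. Then $X$ is uniform, (B2) holds, and $m(u)=\rho\prod_{j\in R}\cos2\pi(u_j-x_j)$, so $m(x)=\rho$. The best known algorithms for this parity problem take time $d^{\Omega(r)}$. Fast matrix multiplication lowers the exponent below $r$ (Valiant [18]), so we do not claim that $d^r$ is optimal for unrestricted algorithms.

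**7. Proofs of technical results.** Three lemmas cover the geometry of the spaces $\mathcal P_a$, the accuracy of $Z_\ell$ and the cost.

Let $M_{j,t}$ be the Lebesgue projection, in the variable $u_j$, onto the piecewise polynomials of degree at most $p$ on dyadic intervals of length $2^{-t}$. For $t=0$ it is the projection onto constants. These operators commute for distinct $j$. We use repeatedly that a polynomial of degree at most $p$ on an interval is bounded by $p+1$ times its root mean square.

LEMMA 7.1. *There is $C_1\ge1$ with the following properties, for levels having at most $\bar r$ nonzero entries. Let $g\in\mathcal P_{b^*}$.*

(i) *On each cell $Q$ of $b^*$, $\sup_Q|g|\le C_1\|g\|_Q$.*

(ii) *For every $a$, $\|g\|_a\le C_1\|g\|_{a\wedge b^*}$.*

(iii) *Let $\ell\le b^*$ and $F=\{j:b^*_j>\ell_j\}$. For each $j\in F$, let $b^{(j)}\ge\ell$ satisfy $b^{(j)}_j=\ell_j$. Then*

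$$\|g-\Pi_\ell g\|_\ell\le C_1\sum_{j\in F}\|g-\Pi_{b^{(j)}}g\|_\ell.$$

PROOF. Each integrand involves at most $2\bar r$ variables. By (B1), each norm is therefore within a factor $\sqrt\kappa$ of the corresponding Lebesgue root mean square.

Part (i) follows from the polynomial bound, applied in each variable.

For (ii), the boxes $Q_a$ and $Q_{a\wedge b^*}$ differ only in coordinates with $a_j>b_j^*$. In such a coordinate, $g$ is a single polynomial on the longer side. Its root mean square on the shorter side is thus at most $p+1$ times that on the longer side. There are at most $\bar r$ such coordinates.

For (iii), let $M=\prod_{j\in F}M_{j,\ell_j}$. Then $Mg\in\mathcal P_\ell$, so $\|g-\Pi_\ell g\|_\ell\le\|g-Mg\|_\ell$. The $M_{j,\ell_j}$ are orthogonal projections for the Lebesgue root mean square $|\cdot|_2$ on $Q_\ell$, and $M_{j,\ell_j}$ fixes $\mathcal P_{b^{(j)}}$. Telescoping gives

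$$|g-Mg|_2\le\sum_{j\in F}|g-M_{j,\ell_j}g|_2\le\sum_{j\in F}|g-\Pi_{b^{(j)}}g|_2.\qquad\square$$

We now fix $\epsilon=(8\bar rC_1)^{-2}$ and $\bar\lambda=3\kappa C_1$.

LEMMA 7.2. *If $C_0$ is large enough, then with probability at least $1-n^{-3}$, for all $\ell\le a\le b$ in $\mathcal B$,*

$$\|\widehat m_\ell-\Pi_\ell m\|_\ell\le\delta,\qquad |Z_\ell(a,b)-D_\ell(a,b)|\le\epsilon D_\ell(a,b)+2\delta. \tag{7.1}$$

PROOF. *The fits.* Fix $t$ and a cell $Q$ of $b$, and let $\Sigma=\mathbb E\widehat\Sigma$ and $\beta=\mathbb E\widehat\beta$. The eigenvalues of $\Sigma$ lie in $[1/\kappa,\kappa]$. On $Q$ we have $\Pi_bm=\phi^{\mathrm T}\theta$, where $\theta=\Sigma^{-1}\beta$ and $|\theta|\le C$.

Each entry $\xi$ of $Y\phi(X)$ or $\phi(X)\phi(X)^{\mathrm T}$ satisfies $\mathbb E|\xi|^i\le i!\,C^i|Q|$ for $i\ge2$. Also $N=n_t|Q|\ge C_0\Lambda/\lambda_t^2$. By (3.1), there are at most $(nd)^C$ choices of $Q$ and $t$. Bernstein's inequality and a union bound show that, with probability at least $1-n^{-3}/2$, every entry of every $\widehat\Sigma-\Sigma$ and $\widehat\beta-\beta$ is at most

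$$C\big(\sqrt{\Lambda/N}+\Lambda/N\big)\le C\lambda_t/\sqrt{C_0}$$

in absolute value. Here we used $\lambda_t\le2\bar\lambda$.

We have $\widehat\Sigma^{-1}\widehat\beta-\theta=\widehat\Sigma^{-1}\{\widehat\beta-\beta-(\widehat\Sigma-\Sigma)\theta\}$. So for large $C_0$, on this event,

$$\|\widehat m_{Q,t}-\Pi_bm\|_Q\le\eta\lambda_t/4,$$

and $\|\cdot\|_{Q,t}$ is within a factor $1\pm\eta/4$ of $\|\cdot\|_Q$ on $\mathcal P_b$. Taking $t=0$ proves the first claim.

*The tests.* Condition on data in this event and fix $\ell\le a\le b$. For each cell $Q\subset Q_a$ of $b$, put $\gamma_Q=\|\Pi_bm-\widehat m_\ell\|_Q$. Then $D^2=D_\ell(a,b)^2$ is the average of the $\gamma_Q^2$. Lemma 7.1(i) gives $\sup|\widehat m_\ell|\le C_1(\sqrt\kappa+1)$, and hence $\gamma_Q\le\bar\lambda$. By the bounds just proved,

$$\gamma_Q>(1+\eta)\lambda_t\ \Longrightarrow\ \text{(3.3) holds}\ \Longrightarrow\ \gamma_Q>\lambda_t/(1+\eta).$$

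Let $\pi_t^-$ and $\pi_t^+$ be the fractions of cells satisfying the left and right conditions, and let $\omega_t=\lambda_{t+1}^2-\lambda_t^2$. Summing the telescoping series for each cell and averaging gives

$$\sum_t\omega_t\pi_t^-\ge(1+\eta)^{-2}D^2-\delta^2,\qquad \sum_t\omega_t\pi_t^+\le(1+\eta)^4D^2. \tag{7.2}$$

*The sampling.* The $K_t$ cells $Q(a,b,z)$ are independent and uniform among the cells of $b$ in $Q_a$. Apply Bernstein's inequality to the sampled versions of $\pi_t^\pm$, with a union bound over $\ell,a,b,t$. With conditional probability at least $1-n^{-3}/2$,

$$(1-\eta)\pi_t^--\frac{C\Lambda}{\eta K_t}\le\widehat\pi_t\le(1+\eta)\pi_t^++\frac{C\Lambda}{\eta K_t}.$$

Since $\omega_t\le3\eta\lambda_t^2$ and $\bar t+1\le C\Lambda$, we have $\sum_t\omega_tC\Lambda/(\eta K_t)\le C\delta^2/C_0\le\delta^2$ for large $C_0$. With (7.2), this yields

$$(1-\eta)^3D^2-2\delta^2\le Z_\ell(a,b)^2\le(1+\eta)^5D^2+\delta^2.$$

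Take square roots and recall that $\eta=\epsilon/10$. □

LEMMA 7.3. *One run costs at most $C\Lambda^C(nd+d^k/\delta^2)$.*

PROOF. We first tabulate (3.2) for all cells $Q(a,b,z)$. If $\operatorname{supp}b=\{j_1<\dots<j_q\}$, call $((a_{j_v},b_{j_v}))_{v\le q}$ the *shape* of $(a,b)$. There are at most $C\Lambda^{2k}$ shapes.

Fix a shape, an index $t$ and one of its points $z$. If $j_v=j$, the $j$th side of $Q(a,b,z)$ is an interval $I_{v,j}$ that does not depend on the other indices. For each observation $i\le n_t$, form the $q$ sorted lists $\{j:X_{ij}\in I_{v,j}\}$, in time $O(d)$. The cells containing $X_i$ correspond exactly to the increasing tuples whose $v$th entry is in list $v$.

Working backward from $v=q-1$, delete from list $v$ every entry that is not smaller than the largest remaining entry of list $v+1$. Every partial increasing tuple can now be completed. A depth-first search, scanning each list from the top, therefore produces the tuples in time $O(1)$ each. Each tuple requires one $O(1)$ update of (3.2).

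By (B1), the expected number of updates is at most $\kappa n_td^k2^{-|b|}$. The cost for this shape, $t$ and $z$ is thus at most

$$C\,(n_td+d^k+n_td^k2^{-|b|})\le C\Lambda\,(2^Jd+d^k)/\lambda_t^2.$$

Multiplying by $K_t\le C\Lambda^2\lambda_t^2/\delta^2$ and using (3.1) gives $C\Lambda^3(nd+d^k/\delta^2)$. Now sum over $t$ and the shapes.

The table contains $\widehat m_\ell$, as the case $a=b=\ell$, $t=0$. Each of the at most $J+1$ iterations makes a bounded number of passes through the table. □

7.1. *Proof of Theorem 5.1.* The cost is given by Lemma 7.3. Work on the event of Lemma 7.2, and choose $m^*\in\mathcal P_{b^*}$ with $\sup|m-m^*|\le\delta$. We prove by induction that $\ell\le b^*$ throughout the run. This is true at $\ell=0$.

Suppose that $\ell\le b^*$. Put $g=m^*-\widehat m_\ell\in\mathcal P_{b^*}$ and $e(a)=\|g\|_a$. For $\ell\le a\le b$, the operator $\Pi_b$ is an orthogonal projection for $\|\cdot\|_a$, and it fixes $\widehat m_\ell$. Hence $D_\ell(a,b)$ is within $\sqrt\kappa\,\delta$ of $\|\Pi_bg\|_a$. With $C_2=2+2\sqrt\kappa$, (7.1) gives

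$$\big|Z_\ell(a,b)-\|\Pi_bg\|_a\big|\le\epsilon\|\Pi_bg\|_a+C_2\delta. \tag{7.3}$$

Since $\|\Pi_bg\|_a\le e(a)$, with equality for $b=b^*$,

$$W(a)\le2e(a)+C_2\delta\quad(a\ge\ell),\qquad e(a)\le2W(a)+2C_2\delta\quad(\ell\le a\le b^*). \tag{7.4}$$

We take $A=3C_2/\epsilon$, which exceeds both $8C_1$ and $2(4C_1+1)C_2$.

*Step* 2(c). Here $W(a)>A\delta$. Let $a'=a\wedge b^*$, so that $\ell\le a'\le b^*$. By (7.4) and Lemma 7.1(ii),

$$W(a)\le4C_1W(a')+(4C_1+1)C_2\delta\le4C_1W(a')+W(a)/2.$$

Thus $W(a')\ge W(a)/(8C_1)>W(a)/A$. If $\nu(a')<\nu(a)$, this contradicts the choice of $a$. Hence $\nu(a')=\nu(a)$, which means that $b_j^*>\ell_j$ for every $j\in S$. The set $S$ is nonempty, and the update preserves $\ell\le b^*$.

*Step* 2(d). Write $e=e(\ell)$. Since $W(\ell)>A\delta$, (7.4) gives $C_2\delta\le\epsilon e$. By (7.3), each $Z_\ell(\ell,b)$ is then within $2\epsilon e$ of $\|\Pi_bg\|_\ell$. In particular,

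$$(1-2\epsilon)e\le Z_\ell(\ell,b^*)\le W(\ell)\le(1+2\epsilon)e.$$

So $b^*$ is a leader, and the update again preserves $\ell\le b^*$.

We show that $S$ is nonempty. Every leader $b$ has

$$\|\Pi_bg\|_\ell\ge(1-4\epsilon)(1-2\epsilon)e-2\epsilon e\ge(1-8\epsilon)e.$$

By Pythagoras, $\|g-\Pi_bg\|_\ell\le4\sqrt\epsilon\,e$. If $S$ were empty, then for every $j$ some leader would have $b_j=\ell_j$. Lemma 7.1(iii) would give

$$\|g-\Pi_\ell g\|_\ell\le4\bar rC_1\sqrt\epsilon\,e=e/2.$$

On the other hand, (7.1) gives $\|\Pi_\ell g\|_\ell\le(\sqrt\kappa+1)\delta\le\epsilon e$. These two bounds contradict $\|g\|_\ell=e>0$.

*Termination.* It follows that the algorithm stops in step 2(b), with $\ell\le b^*$. At that point $W(a)\le A^{\bar r+1}\delta$ for all $a\ge\ell$. By (7.4),

$$e(a)\le C\delta\qquad\text{whenever }\ell\le a\le b^*.$$

Taking $a=b^*$ and using Lemma 7.1(i) gives $|\widehat m_\ell(x)-m(x)|\le C\delta$.

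Finally, suppose that $\ell_j=0$, and let $a$ be $b^*$ with its $j$th entry set to zero. For each fixed $u_j$, the function $g$ is a polynomial in the other variables on $Q_a$. Apply the polynomial bound in those variables and integrate over $u_j$. This shows that the root mean square of $g$ along the line through $x$ in direction $j$ is at most $Ce(a)$. Since $\widehat m_\ell$ is constant on that line, $\tau_j\le\delta+Ce(a)\le C\delta$. Choosing $C_*$ large proves (5.1). □

7.2. *Proofs of Theorem 5.2 and Corollary 5.3.*

PROOF OF THEOREM 5.2. There are at most $1+\frac12\log_2n$ runs. Each has $k(\delta)\ge1$ and $d^{k(\delta)}/\delta^2\le T$, which gives the cost.

Fix $b$, let $\rho^2$ be the expression in braces in (5.2), and let $\delta^*$ be the smallest power of two that is at least $\sqrt{C_0}\,\rho$. If $\delta^*>1$, the bound is trivial because $|\widetilde m(x)-m(x)|\le2$. Otherwise $\delta^*$ is on the grid, and Theorem 5.1 applies with $b^*=b$ to every run with $\delta\ge\delta^*$. With probability at least $1-n^{-2}$, all the corresponding intervals contain $m(x)$. The final intersection then lies inside the interval for $\delta^*$, so $|\widetilde m(x)-m(x)|\le2C_*\delta^*$. Since $\rho^2\ge1/n$, (5.2) follows.

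For (5.3), let $m\in\mathcal H$ have relevant set $R$, and let $s_j$ now denote the smoothness in variable $j\in R$. Each $M_{j,t}$ has norm at most $p+1$ for the supremum norm, and for $t\ge1$ it reproduces Taylor polynomials on each interval. If $\operatorname{supp}b=R$, telescoping gives

$$\Delta(b)\le\sup\Big|m-\prod_{j\in R}M_{j,b_j}m\Big|\le CL\sum_{j\in R}2^{-b_js_j}.$$

So for every $0<\delta\le1$ there is a level $b$ with

$$\operatorname{supp}b=R,\qquad\Delta(b)\le\delta,\qquad2^{|b|}\le C_L\delta^{-r/s}. \tag{7.5}$$

If $\Lambda\le n$, take $\delta=(\Lambda/n)^{s/(2s+r)}$ and use (5.2). Otherwise (5.3) is trivial. □

PROOF OF COROLLARY 5.3. By (5.4), the level in (7.5) belongs to $\mathcal B$. Then (5.1) gives $\operatorname{supp}\ell=R$ with probability at least $1-n^{-3}$.

On that event the refit equals the fit on a nonrandom cell $Q=Q_b$, where $N=n|Q|$ is of order $n^{2s/(2s+r)}$ and $\Delta(b)^2\le C_L/N$. Use the notation of Lemma 7.2, with all $n$ observations. We have $\mathbb E|\widehat\beta-\widehat\Sigma\theta|^2\le C/N$. By Chebyshev's inequality, the least eigenvalue of $\widehat\Sigma$ is below $1/(2\kappa)$ with probability at most $C/N$. Also $|\Pi_bm(x)-m(x)|\le C\Delta(b)$, by Lemma 7.1(i). The truncated estimator therefore has risk at most $C_L/N+4n^{-3}$. □

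7.3. *Proof of Theorem 5.4.* Both parts use a function $g$ of $r$ variables such that $|g|\le\delta\le1$, $g$ equals $\delta$ at the center of the cube, and $g$ and $-g$ have the same law under the uniform distribution. Let $P_R^\pm$ be the law of $(X,Y)$ when $m(u)=\pm g(u_R)$. All of these laws have the same marginal for $Y$. Let $P_0$ be the product of the two marginals, and write $dP_R^\pm/dP_0=1+F_R^\pm$. For each $y$, the function $F_R^\pm(\cdot,y)$ depends only on $u_R$ and has mean zero.

*Part* (a). Let $g_0$ be the difference of two disjoint translates of a smooth bump, supported in $(-\frac12,\frac12)^r$, with $g_0(0)=1=\sup|g_0|$. Put $g(v)=\delta g_0(((v_i-\frac12)/h_i)_{i\le r})$, where $h_i=(C_L\delta)^{1/s_i}$. For $\delta\le c_L$, the resulting regression functions belong to $\mathcal H$, and $\int g^2\le C_L\delta^{2+r/s}$.

By convexity of the chi-squared divergence, for independent uniform $V$ and $V'$,

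$$\mathbb E_0(F_R^\pm)^2\le\mathbb E\,e^{(g(V)-g(V'))^2}-1\le C_L\delta^{2+r/s}.$$

Take $K=\lfloor d/r\rfloor$ disjoint sets $R$. Under $P_0$, their likelihood ratios are independent with mean one, given $Y$. For either sign, the uniform mixture of the $n$-fold products therefore has chi-squared divergence from $P_0^n$ at most

$$\big(\exp(C_Ln\delta^{2+r/s})-1\big)/K.$$

This is at most $1/4$ when $\delta=c_L\min\{1,\log(2d)/n\}^{s/(2s+r)}$. The two mixtures are then within total variation distance $1/2$ of each other. Since $m(x)=\pm\delta$, every estimator errs by at least $\delta$ with probability at least $1/4$ for some $R$ and some sign.

For the second claim we follow Lepski [13] and Brown and Low [5]. Take $\delta=c_L(\log n/n)^{s/(2s+r)}$ and one set $R$. For small $c_L$, the likelihood ratio of $m=g(u_R)$ against $m=0$ has second moment at most $\exp(C_Ln\delta^{2+r/s})\le n^{\alpha/2}$. Under $m=0$, the estimator exceeds $\delta/2$ in absolute value with probability $O(n^{-\alpha})$. By Cauchy–Schwarz, this probability is $O(n^{-\alpha/4})$ under $m=g(u_R)$. The risk there is thus at least $\delta^2/8$ for large $n$. Combine this with the first claim, using $\max\{\log(2d),\log n\}\ge\Lambda/2$.

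*Part* (b). The argument extends the usual query bound for parities [4] to queries with small support. Take $g(v)=\delta\cos2\pi\sum_i(v_i-\frac12)$, with $\delta\le c_L$. Fix a sign and omit it from the notation. Now $F_R(\cdot,y)$ has mean zero in each variable of $R$ separately. Comparing Gaussian densities gives

$$|F_R(u,y)|\le H(y)=e^{2\delta|y|+\delta^2/2}-1,\qquad\mathbb E_0H(Y)^2\le C\delta^2.$$

For $q\ge2$, martingale differences satisfy $\|\sum_j\xi_j\|_q^2\le(q-1)\sum_j\|\xi_j\|_q^2$ (Rio [16]). It follows that if each $f_R$ is a function of $u_R$, with $|R|=r$ and mean zero in each of its variables, then

$$\Big\|\sum_Rf_R\Big\|_q^2\le(q-1)^r\sum_R\|f_R\|_\infty^2. \tag{7.6}$$

To see this, group the sets by their largest element $j$, which gives martingale differences. In each group, fix $u_j$ and use induction on $r$.

Consider a query $(t,w,\varphi)$, and let $B=\{w\ne0\}$ and $\mu_R=\mathbb E_R\varphi-\mathbb E_0\varphi=\mathbb E_0\varphi F_R$. Let $(v_R)$ be a unit vector. For each $y$, Hölder's inequality and (7.6) give

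$$\int_B\Big(\sum_Rv_RF_R(u,y)\Big)^2du\le|B|^{1-2/q}q^rH(y)^2.$$

Also $\mathbb E_0\varphi^2\le C\|w\|_2^2$. Apply Cauchy–Schwarz to $\sum_Rv_R\mu_R$ and maximize over $v$, to obtain

$$\sum_R\mu_R^2\le C\|w\|_2^2\,|B|^{1-2/q}q^r\delta^2.$$

Take $q=2\log n$. Then $t|B|^{1-2/q}=(t|B|)^{1-2/q}t^{2/q}\le3\max\{1,t|B|\}$. Hence the number of sets $R$ with $|\mu_R|>\|w\|_2/\sqrt t$ is at most $C\delta^2(\log n)^r$ times the charge for the query.

Run the algorithm with the answers $\mathbb E_0\varphi$. These answers are valid for both signs, except for at most $CT\delta^2(\log n)^r$ sets $R$. This is at most $\frac12\binom dr$ if

$$\delta^2=c_L\min\{1,d^r/(T(\log n)^r)\}.$$

Under $P_R^\pm$, let the answer be $\mathbb E_0\varphi$ whenever that is valid, and the true mean otherwise. Choose $R$ and the sign uniformly at random. With probability at least $1/2$, the set $R$ is not exceptional, and the output is then the same for both signs. It is at distance at least $\delta$ from $m(x)=\pm\delta$ for at least one sign. The average risk is therefore at least $\delta^2/4$. □

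7.4. *Proof of Proposition 6.1.* The $\psi_i(X)$ are independent, with mean zero and variance $h^{-1}-1$. The factor $K_{h,j}-K_{h/2,j}$ has mean zero and variance $h^{-1}$. The terms of (6.1) are thus orthogonal, and

$$\mathbb E\,Y^2w_{j,k,h}(X)^2\le2k\,d^{k-1}h^{-k}.$$

Apply Chebyshev's inequality within each block and Hoeffding's inequality across the blocks. With probability at least $1-n^{-3}$, every $Z_{j,k,h}$ is within the threshold (6.2) of $\mathbb E\,Yw_{j,k,h}(X)$. This mean is zero for $j\notin R$, so no irrelevant variable is selected.

Let $j\in R$ and $k=r$. The terms with $S\not\subset R$ contribute nothing to the mean, and the remaining terms sum to $\prod_{i\in R\setminus\{j\}}K_{h,i}$. Taylor's formula and symmetry give

$$\mathbb E\,Yw_{j,r,h}(X)=\int m\,(K_{h,j}-K_{h/2,j})\prod_{i\in R\setminus\{j\}}K_{h,i}=\frac{h^2}{32}m_{jj}(x)+O(h^3).$$

For a small fixed $h$ on the grid, this is bounded away from zero. It exceeds twice the threshold once $d^{r-1}\Lambda\le c'n$, and then $j$ is selected.

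For the cost, expand $\prod_i(1+v\psi_i)$ modulo $v^k$, and divide by $1+v\psi_j$ for each $j$. This gives all $d$ weights for one observation in $O(kd)$ operations. There are $O(\log n)$ pairs $(k,h)$. □
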